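\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{{\rm id}}
\newcommand{\lp}{\lessapprox}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A critical drift-diffusion equation: all moments and maximal stretching]{A critical drift-diffusion equation:\\ the diffusion on $\mathbf{SL}(2)$ in all moments,\\ and the maximal stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(x,t)$ be the expected position of a Brownian particle started at $x$ and advected by the curl of the planar Gaussian free field. For small P\'eclet number, Morfe, Otto and Wagner coupled the increments of $u$, in mean square, to a diffusion $F$ on $\mathbf{SL}(2)$. We estimate the error of this coupling for every P\'eclet number, pointwise in time, and uniformly in the order of the moment. The relative error is small for orders up to almost $\sqrt{\ln|x|}$, and for each fixed order its rate is optimal up to a logarithm. We then show that almost surely
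$\max_{|x|\le\sqrt t}|\nabla u(x,t)|^2=\exp\big((1+o(1))(\frac12\ln t\ln\ln t)^{1/2}\big)$.
The exponent is smaller by a factor $\sqrt2$ than the one suggested by the law of $F$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The drift $b$ and the expected position $u$}
We work with the ensemble of \cite{MOW24}. The drift $b$ is the centered, stationary, divergence-free Gaussian field on $\mathbb R^2$ with
\[
\E\, b(x)\otimes b(0)=\frac{\varepsilon^2}{2\pi}\int_{|k|\le1}dk\,e^{\iota k\cdot x}\Big(\id-\frac{k\otimes k}{|k|^2}\Big).
\]
The P\'eclet number $\varepsilon$ need not be small. We fix any $\bar\varepsilon<\infty$, assume $0<\varepsilon\le\bar\varepsilon$, and let constants depend only on $\bar\varepsilon$. Let $dX=b(X)dt+\sqrt2dW$ with $X_0=x$. The average $u(x,t)$ of $X_t$ over $W$ solves
\[
\partial_tu=b\cdot\nabla u+\Delta u,\qquad u(x,0)=x.
\]
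The matrix $\nabla u$ has columns $\nabla u^1,\nabla u^2$. We write $\dagger$ for transposition, $J$ for the rotation by $\frac\pi2$, and $\|\cdot\|_p=\E^{1/p}|\cdot|^p$.

\subsection{The diffusion $F$ on $\mathbf{SL}(2)$ and its coupling to $b$}
Let $b_L$ consist of the Fourier modes of $b$ with $|k|\ge L^{-1}$, and set
\[
\lambda(s):=\sqrt{1+\tfrac{\varepsilon^2}{2}\ln(1+s)},\qquad\tau(s):=\ln\lambda(s),\qquad
dB:=\frac{\nabla(-\Delta)^{-1}db_L(0)}{\lambda(L^2-1)}.
\]
By the covariance computation in \cite[Subsections 1.2 and 1.6]{MOW24}, which is valid for all $\varepsilon$, in the variable $\tau=\tau(L^2-1)$ we have
\[
B=\frac12\begin{pmatrix}w^1&w^2\\w^2&-w^1\end{pmatrix}+\frac{w^3}{\sqrt2}J
\]
with independent standard Brownian motions $w^i$. Let $F_{\tau_*,\tau}$ solve $dF=FdB$ with $F_{\tau_*,\tau}=\id$ for $\tau\le\tau_*$. By It\^o's formula, for a unit vector $e$ the variable $\ln|F_{0,\tau}^\dagger e|^2$ is Gaussian with mean $\frac\tau2$ and variance $\tau$. Hence
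\begin{equation}\label{mom}
\|F_{\tau_*,\tau}^\dagger x\|_p=e^{\frac{p+2}{8}(\tau-\tau_*)}|x|\qquad\mbox{for }\tau\ge\tau_*.
\end{equation}

\subsection{The main results}
Morfe, Otto and Wagner \cite[Theorem 1]{MOW24} proved that for $\varepsilon\ll1$
\begin{equation}\label{old}
\E\fint_0^Tdt\,\frac1{|x|^2}|u(x,t)-u(0,t)-F^\dagger_{\tau(|x|^2),\tau(T)}x|^2\lesssim\varepsilon^2\E|F_{0,\tau(T)}|^2.
\end{equation}
Relative to the size of $F_{\tau(|x|^2),\tau(T)}$, this is an error of order $\varepsilon\lambda^{1/2}(|x|^2)$, which grows with $|x|$. Our estimate is instead governed by the P\'eclet number on scale $r=|x|$, namely
\[
\delta(r):=\big(3+\varepsilon^{-2}+\ln(1+r)\big)^{-\frac12}\sim\frac{\varepsilon}{\lambda(r^2)}.
\]

\begin{theorem}\label{T1}
There is $C=C(\bar\varepsilon)$ such that for all $p\ge2$, $T\ge1$ and $0<r\le\sqrt T$,
\begin{equation}\label{main}
\Big\|\sup_{T\le t\le2T}\sup_{|x|=r}\frac1r|u(x,t)-u(0,t)-F^\dagger_{\tau(r^2),\tau(T)}x|\Big\|_p\le\kappa e^{\kappa^2}\|F_{\tau(r^2),\tau(T)}\|_p,
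\end{equation}
where $\kappa:=Cp\,\delta(r)\ln^C(\delta(r)^{-2})$.
\end{theorem}

The main point is that $C$ depends on neither $p$ nor $T$. The coupling is thus accurate for all orders $p$ up to $\delta^{-1}$ divided by a power of $\ln\delta^{-1}$. Letting $r\downarrow0$ gives the corresponding statement for $\nabla u(0,t)$. For fixed $p$, no other coupling can improve the power of $\delta$:

\begin{proposition}\label{P1}
There is $c>0$ such that if $r\ge1$, $\delta(r)\le c$ and $\ln T\ge4\delta(r)^{-2}$, then every random matrix $F'$ satisfies
\[
\Big\|\sup_{|x|=r}\frac1r|u(x,T)-u(0,T)-F'x|\Big\|_2\ge c\,\delta(r)\|F_{\tau(r^2),\tau(T)}\|_2.
\]
\end{proposition}

Moments of fixed order describe $u$ on sets whose volume fraction is a power of $\ln T$. The uniformity in $p$ lets us treat all starting points in a disc of radius $\sqrt T$ at once, and leads to the sharp growth of the Lipschitz constant.

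\begin{theorem}\label{T2}
For every $\varepsilon>0$, almost surely as $t\uparrow\infty$,
\[
\max_{|x|\le\sqrt t}|\nabla u(x,t)|^2=\exp\Big((1+o(1))\sqrt{\tfrac12\ln t\,\ln\ln t}\Big).
\]
\end{theorem}

Theorem \ref{T2} exhibits a limit of the description by $F$. Since $\tau(t)\approx\frac12\ln\ln t$, the level that $\ln|F_{0,\tau(t)}|^2$ exceeds with probability $\frac1t$ is about $\sqrt{\ln t\ln\ln t}$. To reach it, $F$ stretches on the scales $\ln L\ll\sqrt{\ln t}$ faster than the maximum principle permits for $u$. These scales carry half of the variance. The formula in Theorem \ref{T2} is the one that Farmer, Gonek and Hughes \cite{FGH} conjectured for the maximum of $|\zeta(\frac12+\iota s)|$ over $s\in[0,t]$. The heuristics there lose half of the variance in a similar way, see \cite{H}.

\medskip

We leave two points open. We do not remove the logarithm from $\kappa$, so that for $p=2$, $\varepsilon\ll1$ and bounded $\lambda(r^2)$, the time-averaged estimate \eqref{old} is better by a power of $\ln\frac1\varepsilon$. We also do not prove that the factor $e^{\kappa^2}$ is optimal.

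\subsection{Earlier work and the origin of the tools}
Superdiffusivity of $X$ was established with increasing precision in \cite{TV,CHT,CMOW,ABK}, and intermittency was first studied in \cite{OW}. Estimate \eqref{old} was extended to all dimensions in \cite{MOW25}, and the moments of the diffusion on $\mathbf{SL}(n)$ were computed in \cite{KOW}. In these works the comparison of $u$ with $F$ is confined to second moments. For a self-similar drift with small Hurst exponent $\gamma>0$, Armstrong and Zahedi \cite{AZ} identify the moment exponents of steady solutions to leading order, for $p$ up to nearly $\gamma^{-1/2}$. Their range is the analogue of $\kappa\lesssim1$. Their proof also groups scales into blocks, exploits a cancellation of errors, and carries along a rescaled error, as we do in \eqref{state}.

Adding one shell of Fourier modes at a time is the scheme of \cite{CMOW,MOW24}, but we use exact correctors in place of their proxies. We take the idea of coarse-grained Poincar\'e and Caccioppoli inequalities from Armstrong and Kuusi \cite{AK}. From Armstrong, Bou-Rabee and Kuusi \cite{ABK} we take the treatment of the last few shells as a perturbation of a homogenized operator, and the large-scale regularity of Avellaneda--Lin type \cite{AL} with a scale-dependent slope. Bounding correctors by a functional inequality follows Gloria and Otto \cite{GO}, and for the use of the maximum principle on circles compare \cite{SSSZ}. The assumptions of \cite{ABK} include a finite-range decomposition, which the sharp Fourier cut-off does not provide. We therefore prove all the homogenization estimates that we use.

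\section{Proofs of the Main Results}

\subsection{Levels and shells}
With a small universal $\varepsilon_0$, fixed in Lemma \ref{L6}, we define for integers $j$
\begin{gather*}
L_0=1,\quad L_{j+1}=M_jL_j,\quad n_j=\min\{\varepsilon,\varepsilon_0\}^{-2}+\ln_+L_j,\quad M_j=\exp(\ln^2n_j),\\
\lambda_j=(1+\varepsilon^2\ln_+L_j)^{\frac12},\quad\tau_j=\ln\lambda_j,\quad\delta_j=n_j^{-\frac12}\sim\varepsilon/\lambda_j.
\end{gather*}
Only boundedly many negative $j$ occur. Statements on level $j$ are made for $n_j$ larger than a constant, and we call such levels \emph{admissible}. A bounded shift of $j$ changes $n,M,\lambda,\delta$ by factors $1+o(1)$, so we often drop the index.

We write $\Lambda$ for a factor $C\ln^Cn$ that may change from line to line, and $A\lp A'$ for $A\le\Lambda A'$. Thus $\ln M\lp1$, while $M$ exceeds every power of $n$. An event is \emph{overwhelming}, or holds w.o.p., if its complement has probability at most $C\exp(-cn^4)$. This property survives the intersection of $e^{Cn}$ events.

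Let $D(y,\sigma)$ be the disc with center $y$ and radius $\sigma$, and $D_j=D(0,L_j)$. We write $b=-J\nabla\psi$ and $b_j:=b_{L_j}=-J\nabla\psi_j$, where $\psi_j$ is centered and stationary and vanishes for $j\le0$. Then $\Delta+b_j\cdot\nabla=\nabla\cdot a_j\nabla$ with $a_j:=\id+\psi_jJ$. Let $\cF_j$ be generated by $\psi_j$, and set
\begin{gather*}
\chi_j=\psi_{j+1}-\psi_j,\qquad\varphi_j=\lambda_j^{-1}(-\Delta)^{-1}(b_{j+1}-b_j),\\
Y_j=1+\sup_{D_{j+60}}\Big(\frac{|\chi_j|}{\varepsilon}+\frac{|\nabla\varphi_j|}{\delta_j}\Big),\qquad\bar Y_j=\max_{|i-j|\le30}Y_i,\qquad\theta_j=\delta_j\bar Y_j.
\end{gather*}
The shells $\chi_j$ are independent. The Gaussian fields in $Y_j$ have variance $\lesssim\ln M$ and are smooth on scale $L_j$, and $D_{j+60}$ is covered by $M^C$ discs of that radius. Hence $Y_j$ is sub-Gaussian on scale $\ln^2n$, and in particular
\begin{equation}\label{Y}
\E\exp(Y_j^2/\ln^5n_j)\le2.
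\end{equation}

\subsection{Two propositions}
Both are proved in Section \ref{S3}. The first describes how the slope of $u$ changes from one level to the next. Given $T\ge1$, define $N\ge-1$ by $L_{N+1}\le\sqrt T<L_{N+2}$. We abbreviate
\[
k_j':=e^{\Lambda\theta_j}-1,\qquad k_j:=\begin{cases}\Lambda\delta_j^3&\mbox{if }\bar Y_j\le\ln^5n_j,\\ e^{\Lambda\theta_j^2}-1&\mbox{otherwise.}\end{cases}
\]

\begin{proposition}\label{P2}
There are overwhelming events $\Omega_j\in\cF_{j+1}$, an event $\Omega^T$ that is overwhelming on level $N$, and $\cF_{j+1}$-measurable matrices $H_j$ with $\E[H_j|\cF_j]=0$ and $|H_j|\lp\delta_j^2$, such that the following holds.

Let $m\in[-1,N]$ be admissible, $t\in[T,2T]$, $|\xi|=1$ and $v=\xi\cdot u(\cdot,t)$. On the event $\Omega^{(m)}:=\Omega^T\cap\bigcap_{m\le j<N}\Omega_j$ there are, for $m\le j\le N$, vectors $Z_j$ that are linear in $\xi$ and numbers $E_j\ge0$ such that, with $Q_j:=|Z_j|+E_j$:
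\begin{itemize}
\item[(i)] $|Z_N-\xi|+E_N\le k_N'$. Also $|v(x)-v(0)-\xi\cdot x|\le k_N'|x|$ for $\frac18L_{N-8}\le|x|\le\sqrt T$.
\item[(ii)] $|Z_j-(\id+\nabla\varphi_j(0)+H_j)Z_{j+1}|+E_j\le k_jQ_{j+1}$ for $m\le j<N$.
\item[(iii)] $|v(x)-v(0)-Z_m\cdot x|\le k_m'Q_m|x|$ for $L_{m-9}\le8|x|\le L_{m-8}$. For $m=-1$ the lower bound on $|x|$ is not needed.
\item[(iv)] $|\nabla v|\le e^{2n_m}Q_m$ on $D(0,\frac12L_{m-8})$. If $\Lambda\theta_m\le1$, then $|Z_m|\le2\sup_{D_m}|\nabla v|$.
\item[(v)] If $\bar Y_m\le\ln^5n_m$ and $L_{m-9}\le8|x|\le L_{m-8}$, then
\[
|v(x)+v(-x)-2v(0)-Z_m\cdot\Gamma|\lp\delta_m^2Q_m|x|,\quad\Gamma:=\sum_{j=m-11}^{m-1}\big(\varphi_j(x)+\varphi_j(-x)-2\varphi_j(0)\big).
\]
\end{itemize}
\end{proposition}

The second proposition concerns the scales on which, at the worst point of a large disc, the drift ceases to be a small perturbation. A factor $\Lambda$ in its exponent would be too much for Theorem \ref{T2}.

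\begin{proposition}\label{P3}
Let $0<\eta<\frac1{10}$, let $n$ be large in terms of $\eta$ and $\varepsilon$, and let $r=\exp(n^{1/2+\eta})$. With probability at least $1-e^{-3n}$, every solution of $\Delta v+b\cdot\nabla v=g$ in $D(0,r)$ satisfies
\[
\sup_{D(0,1)}|\nabla v|\le\exp\big(C\sqrt{\eta n\ln n}\big)\Big(\frac1r\osc_{\partial D(0,r)}v+r^2\sup|g|\Big),
\]
where $C$ does not depend on $\eta$.
\end{proposition}

We also use two rough bounds from Appendix \ref{App}:
\begin{align}
&\Big\|\sup_{|x|\le\sqrt T,\;T\le t\le2T}|\nabla u(x,t)|\Big\|_p\le(2pT)^C,\label{r1}\\
&|u(x,t)-x|+t|\partial_tu(x,t)|\le n_N^C\sqrt t\quad\mbox{on }D_{N+5}\times[L_{N-9}^2,2T],\mbox{ w.o.p. on level }N.\label{r2}
\end{align}

\subsection{The coupling in all moments}
\begin{proof}[Proof of Theorem \ref{T1}]
\textit{Step 1 (Inserting $F$).} The matrix $A_j:=F_{\tau_j,\tau_{j+1}}$ is a function of $\chi_j$, and $s_j:=\tau_{j+1}-\tau_j\lesssim\delta^2\ln^2n$. By \eqref{mom} and the Burkholder--Davis--Gundy inequality, for $q\ge2$,
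\begin{equation}\label{bdg}
\|F_{0,s}-\id\|_q\lesssim\sqrt{qs}\,e^{qs},\qquad\|F_{0,s}-\id-B_s\|_q\lesssim qs\,e^{qs}.
\end{equation}
The matrix $\nabla\varphi_j(0)-(B_{\tau_{j+1}}-B_{\tau_j})$ is Gaussian of size $\lp\delta^3$. By Markov's inequality, the centered matrix $R_j:=A_j-\id-\nabla\varphi_j(0)$ therefore satisfies
\[
\PP(\ln(1+|R_j|)>z)\lesssim\exp\big(-cz/(\delta^2\ln^2n)\big).
\]
We add $\delta_j^{-1}\ln^{1/2}(1+|R_j|)$ to $Y_j$, which preserves \eqref{Y}. We then subtract from $H_j$ the centered version of $R_jI(Y_j\le\ln^5n_j)$. After these changes, Proposition \ref{P2} holds with the matrix $A_j+H_j$ in (ii).

\medskip

\textit{Step 2 (Choice of the lowest level).} Fix $K$ much larger than all exponents hidden in $\Lambda$ in this proof. Choose $\bar n\lesssim p\ln^K(2p)$ such that $n_j\ge\bar n$ implies that $j$ is admissible and $n_j\ge p\ln^Kn_j$. Let $m$ be the smallest $j\ge-1$ with $8r\le L_{j-8}$ and $n_j\ge\bar n$. Put
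\[
\kappa_m:=p\delta_m\ln^Kn_m,\qquad\beta:=\max\{1,\kappa_m^{-1}\},\qquad\mu_l:=e^{\frac{p+2}8(\tau_N-\tau_l)}.
\]
For large $C$ in the theorem, $\kappa_m$ is at most a small multiple of $\kappa$. For $j\ge m-30$ we have
\begin{equation}\label{par}
\beta\delta_j+\beta p\delta_j^2\lesssim\ln^{-K}n_j,\qquad\beta p\delta_j\lesssim(1+\kappa_m)\ln^{-K}n_j.
\end{equation}

We call the case $\delta(r)^{-2}\ge2\bar n$ \emph{regular}. There the condition $n_j\ge\bar n$ plays no role in the choice of $m$, $N$ is admissible, and $\delta_m\sim\delta(r)$. In the other case $n_m\lesssim\bar n$, and $\bar n$ is at most a small multiple of $\kappa^2$, as one sees by distinguishing $\delta(r)^{-2}\ge\sqrt p$ from $\delta(r)^{-2}<\sqrt p$. It then suffices to prove \eqref{main} with the factor $\exp(C(\bar n+\kappa_m^2))$.

If $m>N$, the theorem follows from (i), \eqref{Y}, \eqref{r1} and \eqref{bdg} in the regular case, and from \eqref{r1} otherwise. From now on let $m\le N$.

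\medskip

\textit{Step 3 (One step of a linear recursion).} Let $\bar Z_j:=F_{\tau_j,\tau_N}\xi$ and
\begin{equation}\label{state}
z_j:=\Big(\beta(Z_j-\bar Z_j),\ \bar Z_j,\ \beta\sum_{i=j}^NE_i\Big)\in\mathbb R^5,\qquad\mbox{so that }Q_j\lesssim|z_j|.
\end{equation}
By (ii),
\begin{equation}\label{rec}
|z_j-\mathsf T_jz_{j+1}|\lesssim\beta k_j|z_{j+1}|,\qquad\mathsf T_j:=\mathsf A_j+\mathsf H_j,
\end{equation}
where $\mathsf A_j={\rm diag}(A_j,A_j,1)$, and $\mathsf H_j$ has first block row $(H_j,\beta H_j,0)$ and vanishes otherwise. Set $\epsilon_j:=\Lambda\beta(p\delta_j^3+p^2\delta_j^4)$ with a sufficiently large $\Lambda$. By \eqref{par}, and since $n_{j+1}\ge n_j+1$ for $j\ge0$,
\begin{equation}\label{eps}
n_j^{-2}\le\epsilon_j\le1,\qquad\sum_{j\ge m}\epsilon_j\lesssim1+\kappa_m^2.
\end{equation}
We claim that for $q\in\{p,2p\}$ and every $\cF_j$-measurable unit row vector $\nu$,
\begin{equation}\label{one}
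\E[|\nu\mathsf T_j|^q|\cF_j]^{\frac1q}\le\exp\big(\tfrac{q+2}8s_j+\epsilon_j\big).
\end{equation}
For $\mathsf A_j$ this holds without $\epsilon_j$, by \eqref{mom} and the triangle inequality in $L^{q/2}$. We have $|\mathsf H_j|\le h:=\Lambda\beta\delta^2$, with $qh\le1$ and $h\le\delta$ by \eqref{par}. If $q^2s_j\ge1$, then $h\le hq\sqrt{s_j}\le\epsilon_j$ and the triangle inequality suffices.

If $q^2s_j\le1$, we expand $\Phi=|\cdot|^q$ around $\nu\mathsf A_j$. Since $\mathsf H_j$ is conditionally centered, the first-order term may be replaced by $(\nabla\Phi(\nu\mathsf A_j)-\nabla\Phi(\nu))\cdot\nu\mathsf H_j$. We use $|\nabla^2\Phi|\lesssim q^2|\cdot|^{q-2}$, the Cauchy--Schwarz inequality and $\E(\max\{1,|\nu\mathsf A_j|\}+h)^{2q}\lesssim1$. This bounds the expected first- and second-order terms by $Cq^2h(\sqrt{s_j}+h)\le q\epsilon_j$, and proves \eqref{one}.

\medskip

\textit{Step 4 (Adapted norms).} The direction of the error in \eqref{rec} is not adapted. We absorb it into a sequence of norms
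\[
\mathcal N_j(z)^p=\sum_{\nu\in\mathcal V_j}|\nu z|^p,\qquad\mbox{with mass }\mathfrak m_j=\sum_{\nu\in\mathcal V_j}|\nu|^p,
\]
where $\mathcal V_j$ is an $\cF_j$-measurable finite family of row vectors. Fix $l\in[m,N]$ and let $\mathcal V_l$ consist of the five coordinate vectors. Let $\mathcal V_{j+1}$ consist of the $\nu\mathsf T_j$ with $\nu\in\mathcal V_j$, and of the coordinate vectors multiplied by $(\epsilon_j\mathfrak m_j/5)^{1/p}$.

Write $\mathcal N_{j+1}(z_{j+1})^p=\alpha_1^p+\alpha_2^p$ according to these two groups. Then \eqref{rec} gives
\[
\mathcal N_j(z_j)\le\alpha_1+C\beta k_j\epsilon_j^{-1/p}\alpha_2.
\]
Call the shell $i$ \emph{typical} if $Y_i\le(1+p\delta_i)\ln^4n_i$. If all shells with $|i-j|\le30$ are typical, then $k_j\lp\delta^3$ for $p\delta\le1$, and $k_j\lp p^2\delta^4$ for $p\delta\ge1$. So $C\beta k_j\le\epsilon_j$, and H\"older's inequality yields $\mathcal N_j(z_j)\le(1+\epsilon_j)\mathcal N_{j+1}(z_{j+1})$. In any case,
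\[
\mathcal N_j(z_j)^p\le\epsilon_j^{-1}(1+C\beta k_j)^p\mathcal N_{j+1}(z_{j+1})^p\le n^2\exp(\Lambda\beta p\delta^2\bar Y_j^2)\,\mathcal N_{j+1}(z_{j+1})^p.
\]
We charge the last factor to the largest atypical shell nearby. To this end, let $w_i=1$ if $i$ is typical, and $w_i=n_i^C\exp(Y_i^2/(8\ln^5n_i))$ otherwise. By \eqref{par} this covers all charges to $i$.

At the two ends we have $|z_N|\lesssim1+\beta k_N'$ by (i), and by \eqref{par} and Young's inequality,
\[
(1+\beta k_j')^p\le\exp(\Lambda\beta p\delta_j\bar Y_j)\le\exp\big(C(1+\kappa_m^2)+\bar Y_j^2/(20\ln^5n_j)\big).
\]
For the boundedly many $i$ within distance $30$ of $l$ or $N$, we therefore multiply $w_i$ by a further factor $\exp(Y_i^2/(8\ln^5n_i))$. On $\Omega^{(l)}$ we obtain, for all $t$ and $\xi$,
\[
(1+\beta k_l')|z_l|\le\mathcal Z_l:=e^{C(1+\kappa_m^2)}\Big(\mathfrak m_N\prod_{i=l-30}^{N+30}w_i\Big)^{\frac1p}.
\]
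Away from the ends, \eqref{Y} gives $\|w_j-1\|_2\le\exp(-c(1+p\delta)^2\ln^3n)$, while \eqref{one} gives $\E[|\nu\mathsf T_j|^{2p}|\cF_j]\le\exp(Cp^2\delta^2\ln^2n)$. By the Cauchy--Schwarz inequality and \eqref{one} with $q=p$,
\[
\E[w_j\mathfrak m_{j+1}|\cF_j]\le\exp\big(p(\tfrac{p+2}8s_j+C\epsilon_j)\big)\mathfrak m_j.
\]
Near the ends $\|w_j\|_2\lesssim1$, so each such level costs at most a factor $\exp(C(1+\kappa_m^2))$. We iterate, use \eqref{eps}, and apply the Cauchy--Schwarz inequality to the weights with $i<l$. This shows
\begin{equation}\label{Zl}
\|\mathcal Z_lI(\mathcal E)\|_p\lesssim e^{C\kappa_m^2}\mu_l\,\PP(\mathcal E)^{\frac1{2p}}\qquad\mbox{for every }\mathcal E\in\cF_l.
\end{equation}

\medskip

\textit{Step 5 (Conclusion).} In the regular case, (iii) gives on $\Omega^{(m)}$
\[
\tfrac1r|v(x)-v(0)-\bar Z_m\cdot x|\le k_m'Q_m+|Z_m-\bar Z_m|\lesssim\beta^{-1}\mathcal Z_m\le\kappa_m\mathcal Z_m.
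\]
Otherwise (iv) bounds the left-hand side by $Ce^{2n_m}\mathcal Z_m$. In both cases \eqref{Zl} applies.

On $\Omega^T\setminus\Omega^{(m)}$, let $l-1$ be the highest level at which $\Omega_{l-1}$ fails. Then $\Omega^{(l)}$ holds and $|v(x)-v(0)|\lesssim e^{2n_l}\mathcal Z_lr$ by (iv). We apply \eqref{Zl} with $\mathcal E=\Omega_{l-1}^c$, for which $\PP(\mathcal E)^{1/(2p)}\lesssim\exp(-cn_l^3)$ since $p\le n_l$. By independence, also
\[
\|F_{\tau_m,\tau_N}I(\mathcal E)\|_p\lesssim\mu_l\|F_{\tau_m,\tau_l}\|_{2p}\,\PP(\mathcal E)^{\frac1{2p}}\lesssim\mu_l\exp(-cn_l^3).
\]
Summed over $l$, these contributions are $\lesssim e^{-n_m}e^{C\kappa_m^2}\mu_m$. The same holds for the complement of $\Omega^T$, by \eqref{r1}.

This settles the irregular case, where $\mu_m\le e^{Cp}\|F_{\tau(r^2),\tau(T)}\|_p$. In the regular case we have proved \eqref{main} with $F_{\tau_m,\tau_N}$ in place of $F_{\tau(r^2),\tau(T)}$. Since $|\tau_m-\tau(r^2)|+|\tau_N-\tau(T)|\lp\delta_m^2$, the two may be exchanged by \eqref{mom}, \eqref{bdg} and the independence of increments.
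\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We use the previous proof with $p=2$. The assumptions place us in the regular case with $m\le N$. Fix $|x|=r$. Second differences annihilate linear maps, so it suffices to show $\|u(x,T)+u(-x,T)-2u(0,T)\|_2\gtrsim\delta_m\mu_mr$.

The Gaussian vector $\Gamma$ in (v) is $\cF_m$-measurable, and the modes $\frac1{2r}\le|k|\le\frac1r$ alone give $\|\Gamma\|_2\gtrsim\delta_mr$. By \eqref{mom}, $\|F_{\tau_m,\tau_N}^\dagger\Gamma\|_2\gtrsim\delta_m\mu_mr$. As in Step 5, this remains true after restriction to $\Omega^{(m)}\cap\{\bar Y_m\le\ln^5n_m\}$. On this event $|\Gamma|\lp\delta_mr$. So by (v) and \eqref{Zl}, the second difference of $u$ differs there from $F_{\tau_m,\tau_N}^\dagger\Gamma$ by $\lp\delta_m^2\mu_mr$ in mean square.
\end{proof}

\subsection{The maximal stretching}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $T$ run through the powers of $2$, and put $n=\ln\sqrt T$ and $V=\frac12\sqrt{n\ln n}$. We must show that $\ln\max|\nabla u|=(1+o(1))V$, uniformly in $t\in[T,2T]$. Fix a small $\eta>0$.

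\medskip

\textit{Step 1 (Upper bound).} Apply Theorem \ref{T1} with $r=\exp(n^{1/2+\eta})$ and $p=8\sqrt{n/\ln n}$. Then $\kappa^2\lp n^{1/2-\eta}$ and $\tau(T)-\tau(r^2)\le\frac14\ln n$. By \eqref{mom},
\[
\E\sup_{T\le t\le2T}\Big(\frac1r\osc_{\partial D(0,r)}u(\cdot,t)\Big)^p\le\exp\big(\tfrac{p^2}{32}\ln n+o(n)\big)=e^{2n+o(n)}.
\]
Since $pV=4n$, the rescaled oscillation exceeds $e^{(1+\eta)V}$ with probability at most $e^{-(2+4\eta)n+o(n)}$. We apply Proposition \ref{P3} with $g=\partial_tu$, for which $r^2|g|\le1$ by \eqref{r2}. Thus, off an event of probability $e^{-(2+3\eta)n}$, we have $|\nabla u|\le e^{(1+C\sqrt\eta)V}$ on $D(0,1)\times[T,2T]$. The disc $D(0,\sqrt{2T})$ is covered by $Ce^{2n}$ unit discs, so stationarity and the Borel--Cantelli lemma give the upper bound.

\medskip

\textit{Step 2 (A thick point).} Let $\mathcal I=\{j:n^{1/2+\eta}\le n_j\le n^{1-\eta}\}$ and $\Xi(y)=\sum_{j\in\mathcal I}\partial_1\varphi_j^1(y)$. The $j$-th term has variance $\varepsilon^2\ln M_j/(8\lambda_j^2)$. So $\Xi$ is a stationary Gaussian field of variance
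\[
s^2=(1+o(1))\tfrac{1-4\eta}{16}\ln n.
\]
Its spectrum lies in $|k|\ge\exp(-2n^{1-\eta})$, and the angular integrals in its covariance are $O((|k||y|)^{-1/2})$. On the grid $e^{\eta n}\mathbb Z^2\cap D(0,\frac12\sqrt T)$ its correlations are therefore at most $e^{-\eta n/3}$ in modulus.

Call a grid point \emph{thick} if $2(1-\eta)\sqrt n\le\Xi(y)/s\le3\sqrt n$. The number $\mathsf N$ of thick points satisfies $\E\mathsf N\ge e^{\eta n}$. On this range of values, the joint density at two grid points is the product of the marginals times $1+O(ne^{-\eta n/3})$. By Chebyshev's inequality, $\mathsf N\ge\frac12\E\mathsf N$ off an event of probability $e^{-\eta n/4}$.

Consider a grid point, which we translate to the origin. With $P=\Xi(0)/s^2$ we decompose $\chi_j=\chi_j^0+P\,\E[\chi_j\Xi(0)]$. The family $(\chi_j^0)$ is independent of $\Xi(0)$, and $\chi_j^0=\chi_j$ for $j\notin\mathcal I$. Define $\varphi_j^0$ and $Y_j^0$ from $\chi_j^0$, and call the point \emph{tame} if
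\[
Y_j^0\le2\ln^5n\quad\mbox{for }\min\mathcal I-30\le j\le N+30,\qquad\sum_{\max\mathcal I<j<N}|\nabla\varphi_j(0)|\le\sqrt n.
\]
We have $|Y_j-Y_j^0|\lp|P|\delta_j$. The sum has mean $\lesssim\sqrt n/\ln n$ and sub-Gaussian fluctuations of size $\sqrt{\ln n}$. Hence a point is tame with probability at least $1-\exp(-\ln^4n)$, independently of being thick. By Markov's inequality, some point is thick and tame off an event of probability $3\exp(-\ln^4n)$. Moreover, the event $\Omega^{(m)}$ with $m=\min\mathcal I$ holds at all grid points off an event of probability $e^{-n}$. These probabilities are summable over $T$.

\medskip

\textit{Step 3 (Lower bound).} At a thick and tame point, $P\sim\sqrt{n/\ln n}$. We have $\theta_j\lp\delta_j+P\delta_j^2\lp n^{-\eta}$ for $m\le j\le N$, and $\theta_j\lp\delta_j$ for $j>\max\mathcal I+30$. By (i), (ii) and downward induction, $|Z_N|\ge\frac12$, $E_j\le|Z_j|$ and
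\[
|Z_j-(\id+\nabla\varphi_j(0))Z_{j+1}|\lp\theta_j^2|Z_{j+1}|.
\]
For $l=\max\mathcal I+1$, tameness and $\sum_{j=l}^N\theta_j^2\lp1$ give $|Z_l|\ge e^{-C\sqrt n}$ for every unit $\xi$. So the linear map $\xi\mapsto Z_l$ is invertible, and we choose $\xi$ such that $Z_l$ is a positive multiple of $e_1$.

For $j\in\mathcal I$ we have $\nabla\varphi_j(0)=\nabla\varphi_j^0(0)+\alpha_j\,{\rm diag}(1,-1)$, where $\alpha_j\sim P\delta_j^2\ln M_j$ and $\sum_{j\in\mathcal I}\alpha_j=\Xi(0)$. Since $P\delta_j\ge n^{\eta/3}$ and $P\delta_j^2\le n^{-\eta}$, we have $\alpha_j=o(1)$ and $\Lambda(\delta_j+\theta_j^2)=o(\alpha_j)$. Each step through $\mathcal I$ thus preserves the cone $\{|Z^2|\le Z^1\}$ and multiplies $Z^1$ by at least $\exp((1-o(1))\alpha_j)$. By (iv),
\[
\ln\sup_{D_m}|\nabla u(\cdot,t)|\ge(1-o(1))\Xi(0)-C\sqrt n\ge\big((1-\eta)\sqrt{1-4\eta}-o(1)\big)V.
\]
It remains to let $\eta\downarrow0$.
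\end{proof}

\section{Proofs of Propositions \ref{P2} and \ref{P3}}\label{S3}

\subsection{Strategy of Proof}
We first show that $a_i$ homogenizes two levels above its cut-off, with error $n^C/M$ and with overwhelming probability. A bounded number of further shells is then a perturbation whose size $\theta$ is an explicit function of Gaussian fields. This yields large-scale regularity, and an expansion of the corrector in the last shell.

\medskip

We write $|f|_D=(\fint_D|f|^2)^{1/2}$. Let $\gamma_\sigma=\sigma^{-2}\gamma(\cdot/\sigma)$, where $\gamma$ is a smooth radial probability density supported in the unit disc. Let $S^\sigma$ be convolution with $\gamma_\sigma$, and $S_j=S^{L_j}$. A \emph{bump} of scale $\sigma$ at $y$ is a function $\zeta$ supported in $D(y,\sigma)$ with $|\nabla^k\zeta|\lesssim\sigma^{-2-k}$ for $k\le2$. We write $\langle f\rangle=\int\zeta f$. By a partition of unity, a bump is a combination of bumps of any smaller scale, with coefficients of bounded absolute sum.

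If $\nabla\cdot q=0$ and $s\le\sigma/4$, we have the div-curl estimate
\begin{equation}\label{dc}
|\langle\nabla v\cdot q\rangle-\langle S^s\nabla v\cdot S^sq\rangle|\lesssim\tfrac s\sigma|\nabla v|_{D(y,2\sigma)}|q|_{D(y,2\sigma)}.
\end{equation}
Indeed, normalize $v$ to have mean zero. The difference equals $-\int(v-S^sv)\nabla\zeta\cdot q-\int q\cdot(1-S^s)(S^sv\,\nabla\zeta)$, and Poincar\'e's inequality applies. If $\zeta$ is multiplied by a function with $|\nabla^k\chi|\le n^C\ell^{-k}$, where $s\ll\ell\ll\sigma$, a partition of unity gives \eqref{dc} with the factor $n^Cs/\ell$. From $\sup f^2\le\fint f^2+2\int|f||\nabla f|$ on circles we obtain, for $s\le\sigma$,
\begin{equation}\label{circ}
\fint_\sigma^{2\sigma}dt\sup_{\partial D(y,t)}|v-S^sv|^2\lesssim\frac s\sigma\int_{D(y,3\sigma)}|\nabla v|^2.
\end{equation}

The symmetric part of all our coefficients $a$ is $\id$. Hence the constants in Caccioppoli's inequality and in Moser's local boundedness estimate are polynomial in $\sup|a|$. We also use Gaussian concentration and the following two facts \cite{Led,Pis}, where $Df$ is the gradient in the Cameron--Martin space:
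\begin{itemize}
\item $\|f-\E f\|_q\lesssim\sqrt q\,\|Df\|_q$ for $q\ge2$;
\item the Cameron--Martin $t$-neighborhood of a set of probability $\ge\frac12$ has probability $\ge1-e^{-t^2/2}$.
\end{itemize}
For $b$, the squared Cameron--Martin norm is $(2\pi\varepsilon^2)^{-1}\int|h|^2$. Finally, Gaussian tails and a union bound show that w.o.p., on $D(0,e^{20n})$ and for $k\le2$,
\begin{equation}\label{gb}
\begin{gathered}
|\psi_i|+|b_i|+|\psi-\psi(0)|\le n^C,\qquad|\varphi_i|\le n^CL_{i+1},\\
|\nabla^k\chi_i|+|\nabla^{k+1}\varphi_i|+L_i|\nabla^k(b-b_i)|\le n^CL_i^{-k}.
\end{gathered}
\end{equation}

\subsection{Correctors and a coarse-grained Poincar\'e inequality}
In the spectral representation of $\psi_i$, replace $k$ in $e^{\iota k\cdot x}$ by the nearest point of $2\pi L_{i+100}^{-1}\mathbb Z^2$. This defines an $\cF_i$-measurable, stationary, finite-dimensional Gaussian field $\hat\psi_i$ on the torus $\mathbb T$ of side $L_{i+100}$. The variance of $(\hat\psi_i-\psi_i)(x)$ is $\lesssim n|x|^2L_{i+100}^{-2}$, so w.o.p.
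\begin{equation}\label{per}
|\hat\psi_i-\psi_i|\le n^CM^{-50}\quad\mbox{on }D_{i+50}.
\end{equation}
We regard \eqref{per} as a part of \eqref{gb}.

Let $\hat a_i=\id+\hat\psi_iJ$. Let $U_i$ solve $\nabla\cdot\hat a_i\nabla U_i=0$ with $U_i-x$ periodic and of mean zero, and define $U_i^*$ in the same way from $\hat a_i^\dagger$. The law of $\hat\psi_i$ is invariant under a change of sign and under the symmetries of the square. Therefore
\[
\E\,\hat a_i\nabla U_i=\E\,\hat a_i^\dagger\nabla U_i^*=\bar\lambda_i\,\id,\qquad\bar\lambda_i=\E|\nabla U_i^1|^2.
\]
We shall prove the following two statements by a joint induction.

\begin{itemize}
\item[(C$_i$)] W.o.p., for all $y$,
\[
|U_i(y)-y|\le n^CL_i,\qquad|\nabla U_i|_{D(y,L_i)}\le n^C,\qquad|S_{i+1}(\hat a_i\nabla U_i)(y)-\bar\lambda_i\id|\le n^C/M.
\]
\item[(P$_i$)] W.o.p., for $a=\id+\psi J$, all $y\in D_{i+60}$ and all $v,f$ with $\nabla\cdot(a\nabla v+f)=0$ in $D=D(y,3L_i)$,
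\[
|S_i\nabla v(y)|\lp\lambda^{-\frac12}\big(|\nabla v|_D+|f|_D\big).
\]
\end{itemize}
By symmetry, each statement implies its analogue for the transposed coefficients. The inequality in (P$_i$) is unaffected by adding a constant to $\psi$, and a perturbation of $\psi$ bounded by $1$ can be moved into $f$. By \eqref{gb}, (P$_i$) therefore also holds for $a_k$ with $i<k\le i+50$. By stationarity, it then holds for $\hat a_{i+1}$ on the whole torus.

\begin{lemma}\label{L1}
{\rm(P$_{i-1}$)} implies {\rm(C$_i$)}.
\end{lemma}

\begin{proof}
Let $U=e\cdot x+\phi$ be a component of $U_i$. Write $\ell=L_i$, $\omega=\ell+\sup|\phi|$, $\mathsf a=\sup|\hat a_i|$, and $\|\cdot\|$ for the norm of $L^2(\mathbb T)$. We have $\|\mathsf a\|_q\le n^C\sqrt q$. A Cameron--Martin unit vector $\chi$ satisfies $\|\nabla\chi\|\lesssim\varepsilon$, $\|\chi\|\le2\ell\|\nabla\chi\|$ and $\sup|\chi|\le\lambda$.

\medskip

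\textit{Step 1 (Reduction to averages).} Testing the equation with $\zeta^2\phi$ gives
\begin{equation}\label{cac}
\|\zeta\nabla U\|\le\mathsf a(\|\zeta\|+2\omega\|\nabla\zeta\|),
\end{equation}
and likewise on the plane for compactly supported $\zeta$. Apply the maximum principle to $U$ on a circle provided by \eqref{circ}. For $\sigma\ge\ell$ this yields
\[
\sup|\phi|\le\sup|S_i\phi|+2\sigma+C\mathsf a(\ell/\sigma)^{\frac12}(\sigma+\omega).
\]
Choose $\sigma=C\mathsf a^2\ell$ and note $|\nabla S_i\phi|\lesssim\omega/\ell$. For a net of mesh $c\ell$, which has $M^C$ points, we get
\begin{equation}\label{net}
\omega\le4\max_{\rm net}|S_i\phi|+C\mathsf a^2\ell.
\end{equation}

\textit{Step 2 (A moment of $\omega$).} Let $g$ be the gradient field with $-\nabla\cdot g=\gamma_\ell(\cdot-y)-|\mathbb T|^{-1}$. Then $\|g\|^2\lesssim\ln M$, $\|\nabla g\|\lesssim\ell^{-1}$ and $S_i\phi(y)=\int g\cdot\nabla\phi$. In particular, \eqref{net} and the energy estimate give $\omega\le M^C\mathsf a^2\ell$.

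Let $\nabla\cdot(\hat a_i^\dagger\nabla w-g)=0$ on $\mathbb T$, so that $\|\nabla w\|\le\|g\|$. On the event of (P$_{i-1}$),
\[
\|\nabla w\|^2=\int g\cdot\nabla w\le\|g\|\,\|S_{i-1}\nabla w\|+CM^{-1}\|\nabla w\|\lp\lambda^{-\frac12}.
\]
Since $J\nabla(\chi\phi)$ is divergence-free, we have
\begin{equation}\label{jac}
\nabla\cdot(\chi J\nabla U)=\nabla\cdot(\chi Je-\phi J\nabla\chi),\qquad\|\chi Je-\phi J\nabla\chi\|\lesssim\omega\|\nabla\chi\|.
\end{equation}
The derivative of $S_i\phi(y)$ in direction $\chi$ is $-\int\nabla w\cdot\chi J\nabla U$. Hence $|DS_i\phi(y)|\lp\varepsilon\lambda^{-1/4}\omega\lesssim\delta^{1/4}\omega$ w.o.p., and $|DS_i\phi(y)|\le M^C\mathsf a^2\ell$ always. By stationarity $\E S_i\phi(y)=0$. For $q=\ln M$ the maximum over the net costs only a constant in $L^q$. So \eqref{net} gives $\|\omega\|_q\le\Lambda\delta^{1/4}\|\omega\|_q+n^C\ell$, that is, $\|\omega\|_q\le n^C\ell$.

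\medskip

\textit{Step 3 (Tails).} With probability at least $\frac12$ we have $\omega/\ell+\mathsf a\le n^C$. Shift such a field by some $\chi$ of Cameron--Martin norm $t$, and mark the new objects by a prime. The energy estimate for $\phi'-\phi$ and \eqref{jac} give $\|\nabla(\phi'-\phi)\|\lesssim\varepsilon t\omega$, hence $|S_i(\phi'-\phi)|\lp t\omega$. By \eqref{net}, $\omega'\le n^C(1+t)^2\ell$. Therefore $\|\omega\|_q\le n^Cq\ell$ for all $q\ge2$. With \eqref{cac}, this gives the first two bounds in (C$_i$).

By \eqref{jac}, and \eqref{cac} with $\zeta=\chi$, the derivative of $\hat a_i\nabla U$ in direction $\chi$ has norm $\lesssim\mathsf a\omega\|\nabla\chi\|$. Thus $|DS_{i+1}(\hat a_i\nabla U)(y)|\lesssim\mathsf a\omega/(M\ell)$. Taking $q=n^4$ gives the third bound on the net. It extends to all $y$, since the spatial gradient is at most $n^C/(M\ell)$.
\end{proof}

\begin{lemma}\label{L2}
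Assume {\rm(C$_i$)} and $\bar\lambda_i\sim\lambda_i$. On the events of {\rm(C$_i$)} and \eqref{gb}, consider a bump of scale $\sigma\ge L_{i+2}$ with $D=D(y,2\sigma)\subset D_{i+49}$. Then $|\nabla U_i|_D^2+|\nabla U_i^*|_D^2\lesssim\lambda$. If $q=a_i\nabla v+f$ is divergence-free in $D$, then for $k=1,2$
\begin{equation}\label{flux}
\big|\langle q^k\rangle-\bar\lambda_i\langle\partial_kv\rangle-\langle\nabla U_i^{*k}\cdot f\rangle\big|\le n^CM^{-1}\big(|\nabla v|_D+|f|_D\big).
\end{equation}
Moreover, {\rm(P$_{i+3}$)} holds.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to the right-hand side of \eqref{flux}. By \eqref{dc} with $s=L_{i+1}$, together with (C$_i$) and \eqref{per},
\[
\langle\nabla U_i^k\cdot q\rangle\simeq\langle\nabla U_i^{*k}\cdot q\rangle\simeq\langle q^k\rangle,\qquad
\langle\nabla v\cdot a_i\nabla U_i^k\rangle\simeq\langle\nabla U_i^{*k}\cdot a_i\nabla v\rangle\simeq\bar\lambda_i\langle\partial_kv\rangle.
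\]
This implies \eqref{flux}. The second chain holds for any $v$, and the choices $v=U_i^k,U_i^{*k}$ with a larger bump give the energy bound. Since $a_i+a_i^\dagger=2\,\id$, the two chains also give
\[
2\bar\lambda_i\langle\partial_kv\rangle\simeq2\langle\nabla U_i^k\cdot\nabla v\rangle+\langle(\nabla U_i^k-\nabla U_i^{*k})\cdot f\rangle.
\]
Hence $|\langle\nabla v\rangle|\lesssim\lambda^{-1/2}(|\nabla v|_D+|f|_D)$.

Now let $\mathsf c(y)$ be the best constant in
\[
|S_{i+2}\nabla v(y)|^2\le\mathsf c(y)\big(|\nabla v|_D+|f|_D\big)^2,\qquad D=D(y,2L_{i+2}),
\]
among solutions of $\nabla\cdot((\id+\psi J)\nabla v+f)=0$ in $D$. Always $\mathsf c\lesssim1$. With probability $1-n^{-10}$ we have $\osc_D(\psi-\psi_i)\lp1$. Moving this difference into $f$ shows $\E\mathsf c\lp\lambda^{-1}$. For the same reason, adding $\chi$ to $\psi$ changes $\mathsf c(y)$ by at most $C\osc_D\chi$.

If $\chi$ has frequencies $|k|\le1$, then
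\[
\int dy\,\osc^2_{D(y,s)}\chi\lesssim s^2\ln(2+s)\int|\nabla\chi|^2.
\]
Indeed, by the Plancherel--P\'olya inequality this holds without the logarithm for the part with $|k|\lesssim1/s$, and for each of the remaining dyadic pieces. So $\fint_{D(y,2L_{i+3})}\mathsf c$ has Lipschitz constant $\lesssim\sqrt n/M$ in the Cameron--Martin norm. By concentration, it is $\lp\lambda^{-1}$ w.o.p. on a net of mesh $L_{i+3}$ in $D_{i+63}$. Finally, $S_{i+3}\nabla v$ and $S_{i+3}S_{i+2}\nabla v$ differ at $y$ by $\lesssim M^{-1}|\nabla v|_{D(y,3L_{i+3})}$. Now (P$_{i+3}$) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Large-scale regularity}\label{ss:reg}
In this subsection we assume $\bar\lambda:=\bar\lambda_i\sim\lambda$ and work on the events of (C$_i$), (P$_{i-1}$) and \eqref{gb}. Let $a=a_k$ with $i\le k\le i+40$, and put
\[
\chi=\psi_k-\psi_i,\qquad\rho=L_{i+3},\qquad S=S^\rho.
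\]
All discs lie in $D_{i+45}$. We assume $|\chi|\lesssim\theta\lambda$ there, for some $\theta\ge\delta$ that is \emph{small}. By this we mean $\theta\le\ln^{-C_1}n$ for a sufficiently large $C_1$. The results also hold for $a^\dagger$.

\begin{lemma}\label{L3}
Let $\nabla\cdot(a\nabla v+f)=0$ in $D(y,2n\rho)$, and $D'=D(y,n\rho)$. Every bump of scale $\rho$ at $y$ satisfies
\[
\lambda^{-\frac12}|\nabla v|_{D(y,3\rho)}+(\theta\lambda)^{-1}|\langle(a-\bar\lambda)\nabla v\rangle|\lp\sup_{D'}|S\nabla v|+n^C|f|_{D'}+e^{-\sqrt n}|\nabla v|_{D'}.
\]
\end{lemma}

\begin{proof}
Consider a bump of any scale $\sigma\ge L_{i+2}$ at a point $z$, and apply \eqref{flux} with $\chi J\nabla v+f$ in place of $f$. Since $J\nabla v$ is divergence-free, \eqref{dc} lets us replace $\langle\chi\nabla U_i^*\cdot J\nabla v\rangle$ by $\langle\chi S_{i-1}\nabla U_i^*\cdot JS_{i-1}\nabla v\rangle$. We apply (P$_{i-1}$) to both gradients and obtain
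\begin{equation}\label{K1}
|\langle(a-\bar\lambda)\nabla v\rangle|\lp\theta\lambda^{\frac12}|\nabla v|_{D(z,3\sigma)}+n^C|f|_{D(z,3\sigma)}.
\end{equation}
It thus remains to bound the energy.

Let $\rho\le t\le\sqrt n\rho$, $q=a\nabla v+f$, $S'=S_{i+2}$ and $\mathsf E=|\nabla v|_{D(z,3t)}+n^C|f|_{D(z,3t)}$. By (P$_{i-1}$), $|S'\nabla v|_{D(z,2t)}\lp\lambda^{-1/2}\mathsf E$. With \eqref{K1}, this gives $|S'q|_{D(z,t)}\lp\lambda^{1/2}\mathsf E$. Comparing $S'v$ with $SS'v$, we find a constant $c$ with
\[
|S'v-c|_{D(z,t)}\lp t\sup_{D(z,2t)}|S\nabla v|+\rho\lambda^{-\frac12}\mathsf E.
\]
Take a bump $\zeta\ge0$ of scale $t$ with $\zeta\gtrsim t^{-2}$ on $D(z,t/2)$. We have $|\nabla v|^2=\nabla v\cdot(q-f)$. By \eqref{dc}, $\langle|\nabla v|^2\rangle$ equals $-\int(S'v-c)\nabla\zeta\cdot S'q$ up to $Cn^{-1}\mathsf E^2$. Hence
\[
|\nabla v|^2_{D(z,t/2)}\lp\lambda^{\frac12}\mathsf E\sup_{D(z,2t)}|S\nabla v|+\tfrac\rho t\mathsf E^2.
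\]
If $t/\rho$ is a sufficiently large power of $\ln n$, Young's inequality gives
\[
|\nabla v|_{D(z,t/2)}\le\Lambda\lambda^{\frac12}\sup_{D'}|S\nabla v|+n^C|f|_{D'}+\tfrac12\max_{|z'-z|\le3t}|\nabla v|_{D(z',t/2)}
\]
as long as $D(z,4t)\subset D'$. We iterate this $\lceil3\sqrt n\rceil$ times, starting from $z=y$.
\end{proof}

\begin{lemma}\label{L4}
Let $\nabla\cdot(a\nabla v+g+f)=0$ in $D=D(0,R)$, where $R\ge L_{i+4}$. Suppose that
\begin{equation}\label{G}
\frac1R\inf_c|v-c|_D+M^{\frac12}\sup_{D(y,\rho)\subset D}|f|_{D(y,\rho)}+\sup_D\big(\lambda^{-1}|g|+M^{\frac12}\rho|\nabla g|\big)\le G.
\end{equation}
Then
\begin{equation}\label{lip}
|S\nabla v(y)|+\lambda^{-\frac12}|\nabla v|_{D(y,3\rho)}\lp G\qquad\mbox{for }|y|\le R/2.
\end{equation}
If moreover $\nabla\cdot(\bar\lambda\nabla\bar v+\bar g)=0$ in $D$, then
\begin{equation}\label{cmp}
|(S-S^{R/8})\nabla(v-\bar v)(y)|\lp\theta G+\lambda^{-1}\sup_D|g-\bar g|\qquad\mbox{for }|y|\le R/4.
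\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma$ is radial, $\sigma\partial_\sigma\gamma_\sigma=\Delta\Theta_\sigma$, where $\nabla\Theta_\sigma=-x\gamma_\sigma$ and $\Theta_\sigma$ is supported in $D(0,\sigma)$. The entries of $\nabla^2\Theta_\sigma$ are bumps, and convolution with $\nabla^2\Theta_\sigma$ annihilates divergence-free fields. Therefore
\[
\bar\lambda\,\sigma\partial_\sigma S^\sigma\nabla v=-\nabla^2\Theta_\sigma*\big((a-\bar\lambda)\nabla v+g+f\big).
\]
For $\sigma\ge\rho$ we split the kernel into bumps of scale $\rho$. At the center $z$ of each, we use Lemma \ref{L3} with $f+g-g(z)$ in place of $f$. The last term in that lemma is negligible, since Caccioppoli's inequality gives $|\nabla v|_{D'}\le M^CG$. Thus
\begin{equation}\label{mv}
\big|\sigma\partial_\sigma S^\sigma\nabla v+\bar\lambda^{-1}\nabla^2\Theta_\sigma*g\big|(y)\lp\theta\Big(G+\sup_{D(y,\sigma+2n\rho)}|S\nabla v|\Big).
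\end{equation}

Let $d(y)=R-|y|$ and $\mathcal G=\sup_{d\ge\rho}(d/R)^3|S\nabla v|$. By \eqref{G}, $|S^\sigma\nabla v|\lesssim(R/\sigma)^2G$ for $\sigma\le d$. So the points with $d\le20n\rho$ contribute at most $G$ to $\mathcal G$. At the other points we integrate \eqref{mv} over $\rho\le\sigma\le d/4$. Since $\ln(R/\rho)\lp1$, this gives $\mathcal G\lp G+\theta\mathcal G$, hence $\mathcal G\lp G$. With Lemma \ref{L3} we get \eqref{lip}. For \eqref{cmp}, we subtract from \eqref{mv} the corresponding exact identity for $\bar v$ and integrate over $\rho\le\sigma\le R/8$.
\end{proof}

\subsection{Adding one shell}
On level $j$ we use Subsection \ref{ss:reg} with $i=j-13$, so that $\rho=L_{j-10}$ and $S=S_{j-10}$. We assume for the moment that (C$_{l+1}$), (P$_l$) and $\bar\lambda_l\sim\lambda_l$ hold for $j-30\le l\le j$.

Let $\Omega_j^0\in\cF_{j+1}$ be the intersection of the corresponding events and of \eqref{gb}, as far as they concern the fields $\psi_l$ with $j-30\le l\le j+1$. Put
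\[
\Omega_j:=\Omega_j^0\cap\{\PP(\Omega_j^0|\cF_j)\ge1-e^{-n}\},\qquad\mathcal T_j:=\Omega_j\cap\Big\{\max_{j-13\le l\le j}Y_l\le\ln^5n_j\Big\}.
\]
By Markov's inequality, $\Omega_j$ is overwhelming. By \eqref{Y}, both $\PP(\mathcal T_j^c)$ and, on $\mathcal T_j$, the conditional probability $\PP(\mathcal T_j^c|\cF_j)$ are at most $\exp(-\ln^4n)$. This is smaller than any power of $M^{-1}$.

\begin{lemma}\label{L5}
Let $w=U_{j+1}-U_j$. On $\Omega_j$, if $\theta=\delta\max_{j-13\le l\le j}Y_l$ is small, then for $U\in\{U_j,U_j^*,U_{j+1}\}$
\begin{align}
&|S\nabla U(y)-\id|\lp\theta,\quad|\nabla U|_{D(y,3\rho)}\le n^C&&\mbox{for }y\in D_{j+5},\label{Ua}\\
&|S\nabla w-\tfrac{\lambda_j}{\bar\lambda}\nabla\varphi_j|\lp\theta^2&&\mbox{on }D_{j+4}.\label{Ub}
\end{align}
Moreover,
\begin{align}
&|\E[I(\mathcal T_j)S\nabla w(0)|\cF_j]|\lp\delta^3&&\mbox{on }\mathcal T_j,\label{Uc}\\
&\Big|\bar\lambda_{j+1}-\bar\lambda_j-\frac{\lambda_{j+1}^2-\lambda_j^2}{2\bar\lambda_{j-13}}\Big|\lp\varepsilon\delta^2.\label{Ud}
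\end{align}
\end{lemma}

\begin{proof}
\textit{Argument for \eqref{Ua}.} By \eqref{per}, $U_j$ solves $\nabla\cdot(a_j\nabla U_j+f)=0$ in $D_{j+6}$ with $|f|_{D(y,\rho)}\le M^{-30}$. The analogous statement holds for $U_j^*$ and $U_{j+1}$. We apply Lemma \ref{L4} with $G\sim1$, $\bar v=x$ and $\bar g=0$. The term $S^{R/8}\nabla(U-x)$ is at most $M^{-4}$.

\medskip

\textit{Argument for \eqref{Ub}.} Let $\tilde S=S_{j-9}$. We apply the identity in \eqref{jac} to $U_{j+1}-\tilde SU_{j+1}$, which is at most $n^CL_{j-9}$ in mean square on discs of radius $\rho$. This gives, in $D(0,\frac12L_{j+5})$,
\begin{equation}\label{weq}
\nabla\cdot(a_j\nabla w+g+f)=0,\qquad g=\chi_jJ\tilde S\nabla U_{j+1},\qquad|f|_{D(y,\rho)}\le n^CM^{-9}.
\end{equation}
By \eqref{Ua}, $\tilde S\nabla U$ and $\tilde SS\nabla U$ differ by at most $n^C/M$. Also $\rho|\nabla g|\le n^C/M$, $|g-\chi_jJ|\lp\theta^2\lambda$ and $|w|\le n^CL_{j+1}$. So \eqref{G} holds with $G=\Lambda\theta$. We apply \eqref{cmp} with $\bar g=\chi_jJ$ and $\bar v=\frac{\lambda_j}{\bar\lambda}\varphi_j$. The terms $S^{R/8}\nabla(w-\bar v)$ and $(1-S)\nabla\bar v$ are at most $M^{-1}$.

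\medskip

\textit{Argument for \eqref{Uc}.} Since $a_j$ is $\cF_j$-measurable, $\E[I(\mathcal T_j)w|\cF_j]$ solves \eqref{weq} with $g$ and $f$ replaced by the corresponding conditional expectations. On $\mathcal T_j$ and in $D_{j+3}$, \eqref{Ub} gives
\[
g=\chi_jJ\tilde S\nabla U_j+\tfrac{\lambda_j}{\bar\lambda}\chi_jJ\nabla\varphi_j+O(\Lambda\varepsilon\delta^2).
\]
The first term is conditionally centered. The second is independent of $\cF_j$. Since $k\otimes k/|k|^2$ has angular mean $\frac12\id$, its expectation is the constant
\begin{equation}\label{loop}
\tfrac{\lambda_j}{\bar\lambda}\E\,\chi_jJ\nabla\varphi_j=\frac{\E\chi_j^2}{2\bar\lambda}\id=\frac{\lambda_{j+1}^2-\lambda_j^2}{2\bar\lambda}\id,
\end{equation}
which drops out of the equation. Inserting $I(\mathcal T_j)$ changes both expectations by at most $M^{-1}$. So \eqref{G} holds in $D_{j+3}$ with $G=\Lambda\delta^3$, and \eqref{lip} gives \eqref{Uc}.

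\medskip

\textit{Argument for \eqref{Ud}.} We use \eqref{flux} on level $j$ with $v=U_{j+1}^1$, $q=\hat a_{j+1}\nabla v$ and the bump $\gamma_{L_{j+3}}$. By (C$_{j+1}$) and \eqref{dc}, on $\mathcal T_j$,
\begin{align*}
\bar\lambda_{j+1}-\bar\lambda_j&=\langle\chi_jS\nabla U_j^{*1}\cdot JS\nabla U_{j+1}^1\rangle+O(n^C/M)\\
&=\langle\chi_jS\nabla U_j^{*1}\cdot JS\nabla U_j^1\rangle+\tfrac{\lambda_j}{\bar\lambda}\langle\chi_je_1\cdot J\nabla\varphi_j^1\rangle+O(\Lambda\varepsilon\delta^2).
\end{align*}
Both terms in the last line have second moments at most $M^C$, so we may take expectations and disregard $\mathcal T_j^c$. The first term is centered, and the mean of the second is given by \eqref{loop}.
\end{proof}

\begin{lemma}\label{L6}
On all admissible levels, {\rm(C$_j$)} and {\rm(P$_j$)} hold, and $|\bar\lambda_j/\lambda_j-1|\lp\delta_j$.
\end{lemma}

\begin{proof}
Suppose that \eqref{Ud} and $\bar\lambda_l\sim\lambda_l$ hold up to level $j$. Then $|\bar\lambda_{l+1}-\bar\lambda_l|\lp\varepsilon\delta_l$. Multiplying \eqref{Ud} by $\bar\lambda_{l+1}+\bar\lambda_l$ shows that $\bar\lambda_l^2-\lambda_l^2$ has increments $\lp\varepsilon^2\delta_l$. Summation gives
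\begin{equation}\label{lam}
|\bar\lambda_{j+1}^2-\lambda_{j+1}^2|\lp\varepsilon^2\sqrt{n_j}\sim\lambda_j^2\delta_j.
\end{equation}

Let first $\varepsilon\le\varepsilon_0$. Then all constants are universal, and we choose $\varepsilon_0$ so small that every level is admissible. For $j\le0$ we have $U_j=x$ and $\bar\lambda_j=1$. Assume (C$_l$) and $\frac12\le\bar\lambda_l/\lambda_l\le2$ for $l\le j$. Lemma \ref{L2} gives (P$_l$) for $l\le j+3$, and Lemma \ref{L1} gives (C$_{j+1}$). Lemma \ref{L5} and \eqref{lam} then close the induction. The constants do not deteriorate: those in the hypotheses (P) and (C) of Lemmas \ref{L1} and \ref{L2} only affect how large $n$ must be.

For $\varepsilon>\varepsilon_0$, write $\psi=\varsigma\psi^0$ with $\varsigma=\varepsilon/\varepsilon_0$. The levels are those of $\varepsilon_0$, and $a=\varsigma a^0+(1-\varsigma)\id$. Moving $(1-\varsigma)\nabla v$ into $f$ transfers (P$_j$) from $a^0$ to $a$, and Lemma \ref{L1} gives (C$_j$). The energy estimates for $U_j-U_j^0$, once with $\hat a_j$ and once with $\hat a_j^0$, show that $\bar\lambda_j\sim\bar\lambda_j^0\sim\lambda_j$. So \eqref{Ud} holds on all admissible levels. The remaining levels contribute $O(1)$ to \eqref{lam}, which is harmless.
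\end{proof}

\subsection{Proof of Proposition \ref{P2}}
Let $\Omega^T$ be the intersection of $\Omega_N$, the event \eqref{r2}, the events of Subsection \ref{ss:reg} for $i=N-13$ and $k=N+20$, and \eqref{gb} on these levels. Summing over shells, on $\Omega^{(m)}$ we have
\begin{equation}\label{tail}
|b-b_j|\le n_j^C/L_j\quad\mbox{on }D_j,\qquad m\le j\le N.
\end{equation}
Call $j$ \emph{good} if $\theta_j$ is small. With $S=S_{j-10}$, we set
\[
Z_j:=(S\nabla U_j(0))^{-1}S\nabla v(0)\ \mbox{ if $j$ is good},\qquad Z_j:=Z_{j+1}\ \mbox{ otherwise},
\]
where $Z_{N+1}:=\xi$. We also set
\[
\mathfrak e_j:=|\nabla(v-Z_j\cdot U_j)|_{D_{j-8}}+L_j\sup_{D_{j-8}}|\partial_tv|,\qquad E_j:=M_j^{1/3}\mathfrak e_j.
\]

\textit{Step 1 (Rough bounds and levels that are not good).} By (C$_j$), $|\nabla v|_{D_{j-8}}\le M^9Q_j$. Since $|b|\le n^C$ on $D_j$, the interior gradient estimate on discs of radius $\min\{\frac12L_{j-8},n^{-C}\}$ gives the first part of (iv). The second part follows from \eqref{Ua}.

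On a level that is not good we have $\ln M\lp\theta_j^2$ and $\ln M\lp\theta_j$. So it suffices to prove (i)--(iii) with $M^C$ in place of $k_j$ and $k_j'$. For (ii) this follows from the energy bound above, and for (iii) from local boundedness. For (i) it follows from \eqref{r2} and Caccioppoli's inequality.

For $m=-1$ we have $U_m=x$. The function $w=v-Z_m\cdot x$ solves $\Delta w+b\cdot\nabla w=\partial_tv-b\cdot Z_m$ in $D_{-9}$, whose radius is $M^{-9}$. The gradient estimate gives $|\nabla w|\le M^{-1/4}Q_m$ on the disc of half the radius. This proves (iii) for $m=-1$.

\medskip

\textit{Step 2 (Decay of the excess).} Let $j$ be good, and suppose that
\begin{equation}\label{hyp}
|\nabla v|_{D_{j-7}}+L_{j+1}\sup_{D_{j-7}}|\partial_tv|\le n^C\mathsf Q.
\end{equation}
We claim that $\mathfrak e_j\le M^{-2/3}\mathsf Q$. Write $\partial_tv$ as the divergence of a field bounded by $L_{j-7}\sup|\partial_tv|$. By \eqref{tail}, $\nabla\cdot(a_j\nabla v+f)=0$ in $D_{j-7}$ with $|f|_{D(y,\rho)}\le n^CM^{-4}\mathsf Q$. The same holds with $a_{j+1}$.

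Let $\alpha^{-1}$ be a large power of $\ln n$. We may assume $\theta_j\le\alpha$. Put $R_l=\alpha^lL_{j-7}$, $G_l=\alpha^{3l/4}n^C\mathsf Q$ and $v_0=v$. Suppose that $v_l$ satisfies \eqref{G} with $(R_l,G_l)$ and that $R_{l+1}\ge2L_{j-8}$. Define
\[
\xi_l:=S^{R_l/8}\nabla v_l(0),\qquad v_{l+1}:=v_l-\xi_l\cdot U_j.
\]
Then $|\xi_l|\lesssim G_l$. By \eqref{cmp} with $\bar v=0$, and by \eqref{Ua}, we have $|S\nabla v_{l+1}|\lp\alpha G_l$ on $D(0,R_{l+1})$. By \eqref{lip}, $|v_{l+1}-Sv_{l+1}|_{D(0,R_{l+1})}\le n^C\rho G_l$. Hence $v_{l+1}$ satisfies \eqref{G} with $(R_{l+1},G_{l+1})$.

At the last step, \eqref{lip} provides a vector $\xi'$ with
\[
|S\nabla(v-\xi'\cdot U_j)(0)|+|\nabla(v-\xi'\cdot U_j)|_{D_{j-8}}\le n^CM^{-\frac34}\mathsf Q.
\]
The first term controls $|\xi'-Z_j|$, and the claim follows with \eqref{Ua}.

\medskip

\textit{Step 3 (Proof of (ii)).} Let $j<N$ be good. By \eqref{Ua}, \eqref{hyp} holds with $\mathsf Q=Q_{j+1}$, so $E_j\le M^{-1/3}Q_{j+1}$. Set
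\[
A_j':=(S\nabla U_j(0))^{-1}S\nabla U_{j+1}(0)=\id+(S\nabla U_j(0))^{-1}S\nabla(U_{j+1}-U_j)(0).
\]
We apply \eqref{lip} with coefficient $a_{j+1}$ to $v-Z_{j+1}\cdot U_{j+1}$ in $D_{j-7}$. This gives
\[
|Z_j-A_j'Z_{j+1}|\lp\mathfrak e_{j+1}+M^{-3}Q_{j+1}\lesssim M^{-\frac13}Q_{j+1}.
\]
By \eqref{Ua}, \eqref{Ub} and Lemma \ref{L6}, the matrix $H_j':=A_j'-\id-\nabla\varphi_j(0)$ satisfies $|H_j'|\lp\theta_j^2$, and $|H_j'|\lp\delta^2$ on $\mathcal T_j$. We define
\[
H_j:=I(\mathcal T_j)H_j'-\E[I(\mathcal T_j)H_j'|\cF_j].
\]
By \eqref{Uc}, $|H_j-H_j'|\lp\delta^3$ on $\mathcal T_j$. As $\Omega_j\cap\{\bar Y_j\le\ln^5n_j\}\subset\mathcal T_j$, this proves (ii).

\medskip

\textit{Step 4 (Proof of (iii) and (v)).} Let $m$ be good. The function $v-Z_m\cdot U_m$ satisfies \eqref{G} in $D_{m-8}$ with $G\lesssim M^{-1/3}Q_m$. By \eqref{lip}, \eqref{Ua} and local boundedness, $|v-Sv|\le n^C\rho Q_m$ and $|U_m-SU_m|\le n^C\rho$ on the disc of half the radius. Since $\rho\lesssim|x|/M$,
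\[
|v(x)-v(0)-Z_m\cdot(U_m(x)-U_m(0))|\le M^{-\frac14}Q_m|x|.
\]
With \eqref{Ua} this gives (iii).

For (v), write $U_m=U_{m-11}+\sum_{j=m-11}^{m-1}(U_{j+1}-U_j)$. By (C$_{m-11}$), $U_{m-11}$ is within $|x|/M$ of the identity map. By \eqref{Ub}, Lemma \ref{L6} and local boundedness, the increments of $U_{j+1}-U_j$ between $0$ and $\pm x$ agree with those of $\varphi_j$ up to $\Lambda\delta^2|x|$. This proves (v).

\medskip

\textit{Step 5 (Proof of (i)).} Let $N$ be good, $\theta=\theta_N$ and $t_0=L_{N-9}^2$. Normalize $\psi$ by $\psi(0)=\psi_{N+20}(0)$ and let $\tilde a=\id+\psi J$. Then $|\tilde a-a_{N+20}|\le n^CM^{-16}$ on $D_{N+4}$. For times in $[t_0,2T]$, \eqref{r2} and Caccioppoli's inequality give $|\nabla v|_{D(y,\rho)}\le n^CM^{12}$ and $\rho|\partial_tv|\le n^C/M$ there. So Lemma \ref{L3} applies at each fixed time, with $|f|_{D'}\le n^C/M$. For $V=v-\xi\cdot x$ and $|y|\le\frac12L_{N+4}$ it yields
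\begin{equation}\label{top}
\lambda^{-\frac12}|\nabla v|_{D(y,3\rho)}+(\theta\lambda)^{-1}|\langle(\tilde a-\bar\lambda)\nabla v\rangle|\lp1+\sup_{D(y,n\rho)}|S\nabla V|.
\end{equation}

We have $\partial_tV-\bar\lambda\Delta V=\nabla\cdot(\tilde a-\bar\lambda)\nabla v$. Put
\[
\mathcal G(t)=\sup_{y\in D_{N+4}}e^{-|y|/L_{N+3}}|S\nabla V(y,t)|,\qquad z(s)=\bar\lambda s+\rho^2.
\]
Points with $|y|\ge\frac18L_{N+4}$ contribute at most $M^Ce^{-M/9}\le\theta$ to $\mathcal G$. For the other points, we test the equation over $s\in[t_0,t]$ with $\nabla e^{\bar\lambda(t-s)\Delta}\gamma_\rho(\cdot-y)$, cut off between the radii $\frac14L_{N+4}$ and $\frac13L_{N+4}$. Since $z(2T)\le L_{N+3}^2$, derivatives of the cut-off contribute at most $\theta$. The gradient of the test function is a combination of bumps of scale $\rho$. Its coefficients have absolute sum $\lesssim1/z(t-s)$, even when weighted by $e^{|\cdot-y|/L_{N+3}}$. By \eqref{top} and $|V(\cdot,t_0)|\le n^C\sqrt{t_0}$,
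\[
\mathcal G(t)\lp\mathcal G_0(t)+\theta\int_{t_0}^t\frac{\bar\lambda\,ds}{z(t-s)}\mathcal G(s),\qquad\mathcal G_0(t):=\theta+n^C\sqrt{\frac{t_0}{z(t-t_0)}}.
\]
The integral operator maps $\mathcal G_0$ to a function $\lp\mathcal G_0$. Since $\theta$ is small, it follows that $\mathcal G\lp\mathcal G_0$.

For $t\ge T$ this gives $|S\nabla v-\xi|\lp\theta$ on $D_{N+3}$, and by \eqref{top}, $|\nabla v|_{D(y,3\rho)}\le n^C$ on $D_{N+2}$. Hence $|Z_N-\xi|\lp\theta$, and Step 2 with $\mathsf Q=1$ gives $E_N\le M^{-1/3}$. The second part of (i) follows since $|v-Sv|\le n^C\rho$ by local boundedness.\qed

\subsection{Proof of Proposition \ref{P3}}
The solution with right-hand side $g$ and zero boundary values is bounded by $Cr^2\sup|g|$. This holds uniformly in the divergence-free drift, which drops out of Stampacchia's truncation argument. Also $|b|\le n^C$ on $D(0,2)$ off an event of probability $e^{-4n}$. By the interior gradient estimate and the maximum principle, it thus suffices to take $g=0$ and to bound $\osc_{D(0,2)}v$ in terms of $r^{-1}\osc_{D(0,r)}v$.

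\medskip

\textit{Step 1 (A typical field plus a field of finite energy).} Consider the scales $\sigma=2^{-k}r\ge e^{\sqrt n}$ with $k\ge2$. To each we associate the level $i$ with $L_{i+4}\le\sigma<L_{i+5}$. Since $n_i\gtrsim\sqrt n$, the field $b$ satisfies (P$_{i-1}$) on all these levels off an event of probability $e^{-4n}$.

Let $\mathcal A$ be the set of fields which, for all these $\sigma$, lie in the events of (C$_i$), (P$_{i-1}$) and \eqref{gb}, and satisfy
\[
|\psi_i|_{D(0,4\sigma)}\lp\lambda_i,\qquad\osc_{D(0,4\sigma)}(\psi-\psi_i)\lp1.
\]
Then $\PP(\mathcal A)\ge\frac12$. So off an event of probability $e^{-4n}$,
\[
b=b^0+h,\qquad b^0\in\mathcal A,\qquad\nabla\cdot h=0,\qquad\int|h|^2\lesssim\varepsilon^2n.
\]
Put $\beta_\sigma=\lambda_i^{-1}\sigma(\fint_{D(0,4\sigma)}|h|^{3/2})^{2/3}$. This average of $|h|^{3/2}$ is bounded by a multiple of its maximal function at any point with $\sigma\le|y|\le2\sigma$. The maximal inequality in $L^{4/3}$ thus gives $\sum_\sigma\lambda_i^2\beta_\sigma^2\lesssim\int|h|^2$. Therefore
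\begin{equation}\label{beta}
\sum_\sigma\beta_\sigma\lesssim\sqrt n\Big(\sum_\sigma\frac1{\ln\sigma}\Big)^{\frac12}\lesssim\sqrt{\eta n\ln n}.
\end{equation}

\textit{Step 2 (Harmonic approximation).} Let
\[
O_2(\sigma)=\sigma^{-1}\inf_c|v-c|_{D(0,\sigma)},\qquad O_\infty(\sigma)=\sigma^{-1}\osc_{D(0,\sigma)}v,\qquad\epsilon_\sigma=\beta_\sigma+\Lambda\lambda_i^{-\frac12}.
\]
We claim that
\begin{equation}\label{OO}
O_2(\tfrac\sigma2)\le O_2(\sigma)+C\epsilon_\sigma O_\infty(4\sigma),\qquad O_\infty(\tfrac\sigma2)\le C_2O_2(\sigma)+C\epsilon_\sigma O_\infty(4\sigma).
\end{equation}
This is trivial if $\beta_\sigma\ge1$. Otherwise we rescale to $\sigma=1$, which preserves $\int|h|^2$, and normalize $v$ so that $\inf v=0$ and $\sup v=1$ on $D(0,4)$. Let $a_i$, $U_i^*$ and $\chi=\psi-\psi_i-{\rm const}$ be built from $b^0$, with $|\chi|\lp1$. The field
\[
q=a_i\nabla v+\chi J\nabla v+hv
\]
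is divergence-free. Testing with $v$ times a squared cut-off gives $|\nabla v|_{D(0,3)}\lp\lambda$.

We apply \eqref{flux} with the bumps that define $S_{i+2}$ and with $f=\chi J\nabla v+hv$. The term with $\chi$ is treated as in \eqref{K1}, using (P$_{i-1}$) for $b^0$ on $U_i^*$ and for $b$ on $v$. It is $\lp\lambda^{1/2}$ in $L^2(D(0,2))$. For the term with $h$ we use
\[
\langle\nabla(U_i^{*k}-x^k)\cdot hv\rangle=-\int(U_i^{*k}-x^k)\,h\cdot\nabla(\zeta v).
\]
By (C$_i$) and $\int|h|^2\le n_i^C$, this is at most $n_i^CM^{-2}$ in $L^2(D(0,2))$, as a function of the center of the bump. Since $\nabla\cdot S_{i+2}q=0$, we conclude that in $D(0,2)$
\[
-\Delta S_{i+2}v=\nabla\cdot\big(\bar\lambda_i^{-1}S_{i+2}(hv)+e\big),\qquad|e|_{D(0,2)}\lp\lambda^{-\frac12}.
\]
By the Calder\'on--Zygmund estimate, $S_{i+2}v$ is within $C\epsilon_\sigma$ of a harmonic function $\bar v$ in $W^{1,3/2}(D(0,2))$. It follows that $|v-\bar v|_{D(0,1)}\lesssim\epsilon_\sigma$. By Fubini's theorem and \eqref{circ}, also $|v-\bar v|\lesssim\epsilon_\sigma$ on some circle with radius in $[\frac12,\frac34]$. For harmonic functions $O_2$ is nondecreasing, which gives the first part of \eqref{OO}. The maximum principle for $v$ gives the second.

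\medskip

\textit{Step 3 (Iteration).} Let $O(\sigma)$ be the maximum of $O_2$ and $O_\infty/C_2$ over the dyadic scales between $\sigma$ and $r$. By \eqref{OO}, $O(\frac\sigma2)\le(1+C\epsilon_\sigma)O(\sigma)$. For fixed $\varepsilon$ we have $\sum_\sigma\lambda_i^{-1/2}=O(n^{\frac34(\frac12+\eta)})$, and this exponent is below $\frac12$. So by \eqref{beta}, the smallest scale $\sigma\sim e^{\sqrt n}$ satisfies $O_\infty(\sigma)\le\exp(C\sqrt{\eta n\ln n})O_\infty(r)$. Finally $\osc_{D(0,2)}v\le\sigma O_\infty(\sigma)$, and the factor $\sigma$ is absorbed for large $n$.\qed

\subsection{Appendix: Rough Bounds on $u$}\label{App}
The variable
\[
\mathsf b=1+\sup_y(1+|y|)^{-\frac12}(|b(y)|+|\nabla b(y)|)
\]
has Gaussian tails. The equation for $X$ and Young's inequality give
\begin{equation}\label{path}
\sup_{s\le t}|X_s|\lesssim1+|x|+\sup_{s\le t}|W_s|+(\mathsf bt)^2.
\end{equation}

\textit{Argument for \eqref{r1}.} By \eqref{path}, $|u(x,t)|\lesssim|x|+(\mathsf bT)^2$ for $t\le2T$. The interior parabolic gradient estimate then bounds $|\nabla u|$ by $C(\mathsf bT)^C$ on the set in question.

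\medskip

\textit{Argument for \eqref{r2}.} Let $n=n_N$ and $R=e^{10n}$, and note $T\le e^{3n}$. W.o.p. we have $\mathsf b\le n^C$ and \eqref{gb}. We cut off $\psi-\psi(0)$ smoothly between the radii $R$ and $2R$. The resulting coefficient field is bounded by some $\mathsf a\le n^C$. Let $\tilde u$ be its expected position and $P_s$ its semigroup.

By \eqref{path}, a particle started in $D_{N+6}$ leaves $D(0,R)$ before time $3T$ with probability $\lesssim\exp(-cR^2/T)$. Hence $|u-\tilde u|\le\exp(-e^n)$ on $D_{N+6}\times[0,3T]$. Interior Schauder estimates cost a factor $e^{Cn}$, so $\partial_t(u-\tilde u)$ is negligible on the set in \eqref{r2}. It remains to treat $\tilde u$.

Fix $(y,t)$, and let $\|\cdot\|$ be the $L^2$ norm with weight $\exp(-|x-y|/(\mathsf a\sqrt t))$. In this space the quadratic form of the generator's negative has real part at least $\frac12\|\nabla v\|^2-Ct^{-1}\|v\|^2$. Its modulus is at most $C\mathsf a(\|\nabla v\|^2+t^{-1}\|v\|^2)$. The form is thus sectorial, and
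\[
\|P_sv\|+\mathsf a^{-1}s\|\partial_sP_sv\|\lesssim\|v\|\qquad\mbox{for }s\le2t.
\]
We apply this to $v=x-y$, for which $\|v\|\lesssim\mathsf a^2t$ and $P_sv=\tilde u(\cdot,s)-y$. Both $P_sv$ and $\partial_sP_sv$ solve the parabolic equation. Moser's local boundedness estimate on $D(y,\sqrt t)\times[\frac t2,t]$ now gives $|\tilde u(y,t)-y|+t|\partial_t\tilde u(y,t)|\lesssim\mathsf a^C\sqrt t$.

\begin{thebibliography}{99}
\bibitem{ABK} S.~Armstrong, A.~Bou-Rabee, T.~Kuusi, \emph{Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift}, arXiv:2404.01115.
\bibitem{AK} S.~Armstrong, T.~Kuusi, \emph{Renormalization group and elliptic homogenization in high contrast}, arXiv:2405.10732.
\bibitem{AZ} S.~Armstrong, S.~Zahedi, \emph{Anomalous scaling of structure functions in self-similar random incompressible flows}, arXiv:2612.50939.
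\bibitem{AL} M.~Avellaneda, F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem{CHT} G.~Cannizzaro, L.~Haunschmid-Sibitz, F.~Toninelli, \emph{$\sqrt{\log t}$-superdiffusivity for a Brownian particle in the curl of the 2D GFF}, Ann. Probab. 50 (2022).
\bibitem{CMOW} G.~Chatzigeorgiou, P.~Morfe, F.~Otto, L.~Wang, \emph{The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off}, arXiv:2212.14244.
\bibitem{FGH} D.~W.~Farmer, S.~M.~Gonek, C.~P.~Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007).
\bibitem{GO} A.~Gloria, F.~Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011).
\bibitem{H} A.~J.~Harper, \emph{The Riemann zeta function in short intervals}, S\'eminaire Bourbaki, arXiv:1904.08204.
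\bibitem{KOW} S.~Kuzgun, F.~Otto, C.~Wagner, \emph{Intermittency of geometric Brownian motion on $\mathbf{SL}(n)$}, arXiv:2602.07167.
\bibitem{Led} M.~Ledoux, \emph{Isoperimetry and Gaussian analysis}, Lecture Notes in Math. 1648, Springer, 1996.
\bibitem{MOW24} P.~Morfe, F.~Otto, C.~Wagner, \emph{A critical drift-diffusion equation: connections to the diffusion on $\mathbf{SL}(2)$}, arXiv:2410.15983.
\bibitem{MOW25} P.~Morfe, F.~Otto, C.~Wagner, \emph{A critical drift-diffusion equation: intermittent behavior via geometric Brownian motion on $\mathbf{SL}(n)$}, arXiv:2511.15473.
\bibitem{OW} F.~Otto, C.~Wagner, \emph{A critical drift-diffusion equation: intermittent behavior}, arXiv:2404.13641.
\bibitem{Pis} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s, \emph{On divergence-free drifts}, arXiv:1010.6025.
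\bibitem{TV} B.~T\'oth, B.~Valk\'o, \emph{Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$}, J. Stat. Phys. 147 (2012).
\end{thebibliography}

\end{document}
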